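\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\clE}{\overline{\mathcal{E}}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Exa}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}

\title{Circuit Equations of Exponential Families\\ and Maximum Likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Rauh, Kahle and Ay proved that a probability distribution on a finite set lies in the closure of an exponential
  family exactly when it satisfies one binomial equation for each circuit of the sufficient statistics. We give a short,
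  self-contained proof: a distribution that differs from its maximum likelihood approximation violates the equation of
  any circuit whose signs agree with the difference. The proof uses no polytope theory, no separation theorem and no
  distinction between interior and boundary points. We also recover the description of the support sets and the
  parametrization by positive cocircuits.
\end{abstract}

\section{Introduction}

This paper is about the closure $\clE$ of an exponential family $\E$ on a finite set. Membership in $\E$ is a linear
condition on the logarithms of the probabilities. The points of $\clE$ may have zero coordinates, and the question is
which equations take the place of this linear condition.

The closure was studied by O.~Barndorff-Nielsen~\cite{Bar78} in connection with maximum likelihood estimation. For integer
sufficient statistics, D.~Geiger, C.~Meek and B.~Sturmfels~\cite{GMS06} identified it with the non-negative part of a
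toric variety. J.~Rauh, T.~Kahle and N.~Ay~\cite{RKA11} allowed real sufficient statistics and any positive reference
measure, and showed that the finitely many equations coming from circuits suffice. Related binomial descriptions appear
in \cite{CGS10,KR16,Pir18}. The proofs known to us begin with the support of a solution. They show that it belongs to
a face of a polytope or cone, and then use a supporting hyperplane to approach the solution from within~$\E$.

We avoid the analysis of the support. Given a distribution $p$, maximizing the likelihood over the compact set $\clE$
gives a point $r\in\clE$ with the same expected sufficient statistics. If $p\neq r$, then some circuit has $p>r$ on its
positive part and $p<r$ on its negative part. Since $r$ satisfies the equation of this circuit, $p$ cannot. The
existence of $r$ and of the circuit are classical facts, and we prove each in a few lines. Our contribution is the
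observation that these two facts already give the theorem.

Section~\ref{sec:expfam} fixes the notation, and Section~\ref{sec:implicit} contains the theorem and its whole proof.
Support sets and the parametrization of the closure are treated in Sections~\ref{sec:support} and~\ref{sec:param}.
Section~\ref{sec:relations} compares the argument with earlier ones.

\section{Exponential families}
\label{sec:expfam}

Let $\X=\{1,\dots,m\}$, and let $\Delta\subseteq\R^{\X}$ be the closed simplex of probability distributions. Products,
quotients, exponentials, logarithms and inequalities of vectors are meant coordinatewise. For $n\in\R^{\X}$ put
$n^{\pm}=\max(\pm n,0)$. For vectors $p,u\ge 0$ put
\[
  p^{u}=\prod_{x\in\X}p(x)^{u(x)},\qquad\text{where } 0^{0}=1.
\]
For fixed $u$ this is a continuous function of $p\ge0$.

Fix a strictly positive vector $q\in\R^{\X}$ and a matrix $A\in\R^{d\times m}$ with row span $L=(\ker A)^{\perp}$. As
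in~\cite{RKA11}, we assume that $L$ contains the constant vectors. Appending a row of ones achieves this and has no
effect on the following family.

\begin{Def}
  The \emph{tilt} of a nonzero vector $r\ge 0$ by $v\in\R^{\X}$ is the distribution
  \[
    T_{v}r=\frac{r\,e^{v}}{\sum_{x}r(x)e^{v(x)}}.
  \]
  The \emph{exponential family} of $q$ and $A$ is $\E=\E_{q,A}=\{T_{v}q: v\in L\}$.
\end{Def}

Each $T_{v}$ is continuous on $\Delta$, and $T_{v}T_{w}=T_{v+w}$. So for $v\in L$ the map $T_{v}$ sends $\E$ into $\E$,
and hence $\clE$ into $\clE$.

\begin{Def}
  A nonzero vector $c$ of a subspace $V\subseteq\R^{\X}$ is \emph{elementary} if every $w\in V$ with
  $\supp(w)\subseteq\supp(c)$ is a multiple of $c$. Equivalently, its support is minimal among the nonzero vectors
  of~$V$. The elementary vectors of $\ker A$ are the \emph{circuit vectors} of $A$, and their supports are the
  \emph{circuits}. A \emph{circuit basis} is a choice of one circuit vector per circuit.
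\end{Def}

\subsection{Implicit description of the closure}
\label{sec:implicit}

\begin{Thm}[Rauh, Kahle and Ay]
  \label{thm:main}
  Let $C$ be a circuit basis of $A$. For $p\in\Delta$ and $n\in\ker A$ consider the equation
  \begin{equation}
    \label{eq:binomial}
    (p/q)^{n^{+}}=(p/q)^{n^{-}},\qquad\text{that is,}\qquad p^{n^{+}}q^{n^{-}}=p^{n^{-}}q^{n^{+}}.
  \end{equation}
  The following statements are equivalent:
  \begin{enumerate}
  \item[(i)] $p\in\clE$.
  \item[(ii)] $p$ satisfies \eqref{eq:binomial} for all $n\in\ker A$.
  \item[(iii)] $p$ satisfies \eqref{eq:binomial} for all $n\in C$.
  \end{enumerate}
\end{Thm}

\begin{Rem}
  This combines Theorems~4 and~10 of~\cite{RKA11}. Neither of the two lemmas below is new. The first is the existence
  half of Birch's theorem~\cite{Bir63}, extended to the closure; see~\cite{Bar78} and, for maximization of the
  likelihood over the pointwise closure, \cite[Chapter~4]{Lau96}. The second is a basic fact on elementary
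  vectors~\cite{Roc69} that is also used in~\cite{RKA11}. The final comparison of signs is related to the sign
  criteria for injectivity on the positive orthant in~\cite{MFR16}.
\end{Rem}

\begin{Lem}
  \label{lem:mle}
  For every $p\in\Delta$ there is an $r\in\clE$ with $p-r\in\ker A$.
\end{Lem}
\begin{proof}
  Let $r$ maximize the continuous function $r\mapsto r^{p}$ on the compact set $\clE$. The maximum is positive, because
  the function is positive on $\E$. For $v\in L$ and $t\in\R$ we have $T_{tv}r\in\clE$, so
  \[
    (T_{tv}r)^{p}=r^{p}\,\frac{e^{t\langle p,v\rangle}}{\sum_{x}r(x)e^{tv(x)}}
  \]
  is largest at $t=0$. Its derivative there is $r^{p}\,\langle p-r,v\rangle$. Hence $p-r\in L^{\perp}=\ker A$.
\end{proof}

We say that $c$ \emph{conforms} to $n$ if $c(x)n(x)>0$ for all $x\in\supp(c)$.

\begin{Lem}
  \label{lem:conform}
  For every nonzero vector $n$ of a subspace $V\subseteq\R^{\X}$, some elementary vector of $V$ conforms to $n$.
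\end{Lem}
\begin{proof}
  Among the nonzero vectors of $V$ that conform to $n$, choose $c$ with smallest support. Let $0\neq w\in V$ with
  $\supp(w)\subseteq\supp(c)$. Pick $y\in\supp(c)$ maximizing $|w(y)/c(y)|$, and rescale $w$ so that $w(y)=c(y)$. Then
  $|w|\le|c|$, so $c-w$ conforms to $n$. Its support lies in $\supp(c)\setminus\{y\}$, and therefore $w=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $p\in\E$, then $\log(p/q)$ lies in $L$ and is thus orthogonal to every $n\in\ker A$. This is~\eqref{eq:binomial},
  which extends to $\clE$ by continuity. So (i) implies (ii), and (ii) contains (iii).

  Assume (iii). Multiplying $n$ by $\lambda\ne0$ raises both sides of~\eqref{eq:binomial} to the power $|\lambda|$ and
  possibly swaps them, so $p$ satisfies the equation of every circuit vector. Take $r\in\clE$ from
  Lemma~\ref{lem:mle}, and suppose that $p\neq r$. By Lemma~\ref{lem:conform} some circuit vector $c$ conforms to
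  $p-r$, which means
  \[
    p>r\ge 0\ \text{ on }\supp(c^{+}),\qquad r>p\ge0\ \text{ on }\supp(c^{-}).
  \]
  Both sets are nonempty, since $c$ is nonzero and orthogonal to the constants. As $r$ satisfies (ii), we obtain
  \begin{equation}
    \label{eq:chain}
    (p/q)^{c^{+}}>(r/q)^{c^{+}}=(r/q)^{c^{-}}>(p/q)^{c^{-}},
  \end{equation}
  a contradiction. Hence $p=r\in\clE$.
\end{proof}

\begin{Exa}
  Let
  \[
    A=\begin{pmatrix}1&1&1&1\\0&1&2&3\end{pmatrix},\qquad q=(1,1,1,1),\qquad p=(\tfrac12,0,0,\tfrac12).
  \]
  The basis $(1,-2,1,0)$, $(0,1,-2,1)$ of $\ker A$ does not detect that $p\notin\clE$, because both of its equations
  read $0=0$. The proof finds an equation that does. Here $r$ is the uniform distribution, the circuit vector
  $c=(2,-3,0,1)$ conforms to $p-r=\frac14(1,-1,-1,1)$, and \eqref{eq:chain} reads
  $\frac18>\frac1{64}=\frac1{64}>0$.
\end{Exa}

\begin{Rem}[The moment map]
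  The same argument shows that $p\mapsto Ap$ is a homeomorphism from $\clE$ onto the convex hull $A\Delta$ of the
  columns of $A$, a classical fact~\cite{Bar78}. The map is continuous on a compact set, and it is onto by
  Lemma~\ref{lem:mle}. It is injective because two distinct points $p,r\in\clE$ with $Ap=Ar$ would
  give~\eqref{eq:chain}.
\end{Rem}

\subsection{Support sets in the closure}
\label{sec:support}

The combinatorial description of the supports, \cite[Theorem~18]{RKA11}, can be read off from the equations.

\begin{Cor}
  \label{cor:support}
  A nonempty set $S\subseteq\X$ is the support of a point of $\clE$ if and only if
  \begin{equation}
    \label{eq:support}
    \supp(c^{+})\subseteq S\iff\supp(c^{-})\subseteq S\qquad\text{for all }c\in C.
  \end{equation}
  In particular, the support sets depend only on the signs of the circuit vectors, that is, on the oriented matroid
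  of~$A$.
\end{Cor}
\begin{proof}
  The monomial $(p/q)^{c^{\pm}}$ is nonzero exactly when $\supp(c^{\pm})\subseteq\supp(p)$, so \eqref{eq:support} is
  necessary. Conversely, assume \eqref{eq:support}. Let $p$ equal $\kappa q$ on $S$ and $0$ elsewhere, with $\kappa>0$
  chosen so that $p\in\Delta$. For $c\in C$ the vectors $c^{+}$ and $c^{-}$ have the same coordinate sum $s$. Hence
  $(p/q)^{c^{+}}$ and $(p/q)^{c^{-}}$ are both $\kappa^{s}$ or both $0$, and $p\in\clE$ by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Parametrization by positive cocircuits}
\label{sec:param}

Compactness also shortens the proof of \cite[Theorem~27]{RKA11}. The device of taking the monomial image of a closed
cube comes from the theory of toric cubes~\cite{EHS13}.

The \emph{positive cocircuit vectors} of $A$ are the non-negative elementary vectors of $L$. Let $u_{1},\dots,u_{k}$
represent them up to positive multiples. For $\xi\in[0,\infty)^{k}$ put
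\[
  \varphi_{\xi}(x)=q(x)\prod_{j=1}^{k}\xi_{j}^{u_{j}(x)},\qquad Z_{\xi}=\sum_{x}\varphi_{\xi}(x).
\]

\begin{Thm}[Rauh, Kahle and Ay]
  \label{thm:param}
  The vectors $u_{j}$ span $L$, and
  \[
    \clE=\{\varphi_{\xi}/Z_{\xi}:\xi\ge0,\ Z_{\xi}>0\}.
  \]
\end{Thm}
\begin{proof}
  Let $v\in L$ be non-negative and nonzero. By Lemma~\ref{lem:conform}, some $u_{j}$ is supported in $\supp(v)$.
  Subtracting the largest multiple of $u_{j}$ that keeps $v$ non-negative makes the support smaller. By induction, $v$
  is a non-negative combination of the $u_{j}$. Since $L$ contains the constants, it is spanned by its non-negative
  vectors, and hence by the~$u_{j}$.

  Rescaling $q$ changes neither side of the asserted equality, so let $q\ge1$. For $p\in\E$ the vector
  $\log(q/p)\in L$ is then non-negative, say $\log(q/p)=\sum_{j}\lambda_{j}u_{j}$ with $\lambda_{j}\ge0$. Thus
  $p=\varphi_{\xi}$ with $\xi_{j}=e^{-\lambda_{j}}\le1$. The compact set $\{\varphi_{\xi}:\xi\in[0,1]^{k}\}$ therefore
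  contains $\E$, and so it contains $\clE$. This gives one inclusion, as $Z_{\xi}=1$ whenever $\varphi_{\xi}\in\Delta$.
  For the other, $\varphi_{\xi}/Z_{\xi}$ lies in $\E$ when all $\xi_{j}>0$, and it is continuous in $\xi$ wherever
  $Z_{\xi}>0$.
\end{proof}

Call a subset of $\X$ \emph{facial} if it is the zero set of a non-negative vector of~$L$. Geometrically, such a set
lists the columns of $A$ on a face of $A\Delta$.

\begin{Cor}
  \label{cor:facial}
  The supports of the points of $\clE$ are the nonempty facial sets.
\end{Cor}
\begin{proof}
  The support of $\varphi_{\xi}$ is the zero set of $\sum_{j:\,\xi_{j}=0}u_{j}$. Conversely, if $0\le v\in L$ has zero
  set $S\ne\emptyset$, then $\lim_{t\to\infty}T_{-tv}q$ is a point of $\clE$ with support~$S$.
\end{proof}

\section{Relations to earlier proofs}
\label{sec:relations}

In~\cite{RKA11} the implication from (iii) to (i) takes four steps, of which the last three follow~\cite{GMS06}.
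\begin{enumerate}
\item Starting from Lemma~\ref{lem:conform}, one induction writes each vector of $\ker A$ as a conforming sum of circuit
  vectors. A second induction then derives (ii) from (iii).
\item The support of a solution $p$ is shown to be facial. This uses Farkas' lemma in~\cite{GMS06} and relative
  interiors of faces in~\cite{RKA11}.
\item A linear system is solved to match $\log(p/q)$ with a vector of $L$ on that support.
\item The vectors from steps 2 and 3 are combined into a curve in $\E$ that converges to~$p$.
\end{enumerate}
The treatments in \cite{KR16,Pir18} also pass through faces, and the description of the supports in~\cite{MP10} rests on
a theorem of the alternative.

The proof in Section~\ref{sec:implicit} keeps only Lemma~\ref{lem:conform} from this list, and applies it to a single
vector. Both inductions and steps 2--4 are replaced by Lemma~\ref{lem:mle} and the inequality~\eqref{eq:chain}. Beyond
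linear algebra and continuity, it uses that a continuous function on a compact set has a maximum, and that a derivative
in one variable vanishes at a maximum. Zero probabilities need no separate treatment, because tilting is defined on the
whole simplex and \eqref{eq:chain} stays strict when coordinates vanish.

Unlike the earlier proof, this one does not exhibit a curve converging to $p$. The geometric content of step 2 is
recovered, however. By Corollaries~\ref{cor:support} and~\ref{cor:facial}, a nonempty set is facial exactly when it
satisfies~\eqref{eq:support}. This is the realizable case of Las Vergnas' description of the faces of an acyclic
oriented matroid \cite[Section~9.1]{BLSWZ93}, obtained here as a consequence.

\end{document}
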